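\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\G{\Gamma}
\def\la{\lambda}
\def\one{\mathbf{1}}
\newcommand{\RST}{\textbf{RST}}

\begin{document}
\title{Packing rainbow spanning trees in randomly coloured $G_{k-out}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal, Frieze and Pra\l{}at showed that if $k\ge2$ and $G_{k-out}$ is coloured randomly and equitably with $q\ge n-1$ colours, then with high probability it has a rainbow spanning tree. We show that for $q\ge n$ it has $k$ edge-disjoint ones, which together use all but $k$ of its edges. This holds for all $2\le k\le n-1$, and also for every colouring that is fixed before the neighbours are chosen and uses no colour more than $k$ times. For $q=n-1$ there are again $k$ trees if $k\to\infty$. If instead $k$ is fixed, then the maximum number is $k-1$ or $k$, and we find its limiting distribution.
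\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A subgraph of an edge-coloured graph is \emph{rainbow} if no colour is repeated on its edges. The matroid intersection theorem of Edmonds~\cite{E} characterises the graphs that have a Rainbow Spanning Tree (\RST). Frieze and McKay~\cite{FM} used it to find an \RST\ in the random graph process, and Bal, Frieze and Pra\l{}at~\cite{BFP} used it to find one in $G_{k-out}$. No such tool is available for packing several trees. Indeed, B\'erczi, Cs\'aji and Kir\'aly~\cite{BCK} proved that it is NP-complete to decide whether a graph splits into two \RST s, even if each colour occurs exactly twice. Decompositions into \RST s are known in some dense settings. Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO} obtained them for $1$-factorisations of large complete graphs, and M.~K\"uhn~\cite{K} recently obtained them for the union of $n-1$ random monochromatic spanning trees. Here we find optimal packings in $G_{k-out}$, whose average degree may be as small as four. For fixed $k$, the uncoloured problem was solved by Frieze and \L{}uczak~\cite{FL}.

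Limits are taken as $n\to\infty$, and \emph{w.h.p.}\ means with probability $1-o(1)$. Logarithms are natural unless a base is shown.

We describe $G_{k-out}$ in terms of \emph{slots}. Each vertex $v\in[n]$ has $k$ slots and is their \emph{tail}. Independently for each $v$, these slots receive a uniformly random sequence of distinct \emph{heads} from $[n]\setminus\{v\}$. Every slot then gives an edge of the multigraph $G_{k-out}$. It will be useful to direct edges from tail to head, but the trees we seek are undirected. The coloured graph $G_{k,q}$ of~\cite{BFP} is obtained by colouring the $kn$ slots at random with $q$ colours, independently of the heads, so that each colour occurs $\lfloor kn/q\rfloor$ or $\lceil kn/q\rceil$ times. When $q=n-1$, there are $k$ \emph{popular} colours, which occur $k+1$ times, and the other colours occur $k$ times.

The main theorem of~\cite{BFP} says that $G_{k,q}$ has one \RST\ w.h.p.\ if $k\ge2$ and $q\ge n-1$. We strengthen it as follows. Let $\eta_k$ be the solution of $\eta=e^{-k(1-\eta)}$ in $(0,1)$.

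\begin{theorem}\label{th1}
Let $2\le k=k(n)\le n-1$ and $q\ge n-1$.
\begin{enumerate}[(a)]
\item If $q\ge n$ or $k\to\infty$, then w.h.p.\ $G_{k,q}$ has $k$ edge-disjoint \RST s.
\item If $q=n-1$ and $k$ is fixed, then w.h.p.\ $G_{k,q}$ has $k-1$ edge-disjoint \RST s. The probability that it has $k$ of them tends to $(1-\eta_k^{k+1})^k$.
\end{enumerate}
\end{theorem}

For $k\le n-2$ there are too few edges for $k+1$ trees, so the theorem is sharp. The conditions $k\ge2$ and $q\ge n-1$ are needed even for one tree. For $k=2$, the limit in (b) is about $0.983$. The case $q\ge n$ follows from a result in which the colouring is arbitrary.

\begin{theorem}\label{th2}
Let $2\le k=k(n)\le n-1$. Before the heads are chosen, colour the slots in any way that uses each colour at most $k$ times. Then w.h.p.\ $G_{k-out}$ has $k$ edge-disjoint \RST s.
\end{theorem}

We outline the proof. K\"onig's theorem splits the graph into $k$ rainbow random mappings, each with $O(\log n)$ cycles. If colours are ignored, two such mappings can be turned into trees by exchanging $O(\log n)$ edges. On the other hand, reversing directed cycles gives many nearly orthogonal rainbow splittings of the same undirected graph. A second moment argument based on hypercontractivity shows that one of them consists of trees. This is done in Section~\ref{sec:few}. In Section~\ref{sec:pack} we choose the roots of the trees and pass to general $k$.

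%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout the paper,
\[
\la=\lceil\log^3n\rceil,\qquad L=\lceil e^{\sqrt{\log n}}\rceil,\qquad \delta=L^{-1/8},\qquad H=e^{21\log^2n}.
\]
Thus $L=n^{o(1)}$, but $L$ exceeds every fixed power of $\log n$. A quantity is \emph{negligible} if it is $O(L^{-c})$ for an absolute constant $c>0$. All estimates are uniform over the colourings and templates considered.

\subsection{Templates}

In a \emph{template} of order $d$, each vertex of $[n]$ has $d$ slots. Exactly $d$ slots, with distinct tails, are \emph{vacant}. They give no edges, and their tails are the \emph{roots}. The other slots are coloured, with no colour used more than $d$ times. Some of them are \emph{fixed}, meaning that their heads are prescribed, and the rest are \emph{free}. The \emph{support} consists of the roots and the ends of the fixed edges, and we always require it to have size $O(L^2)$. A template is \emph{acyclic} if its fixed edges contain no directed cycle. Assigning heads to the free slots gives a graph with $d(n-1)$ edges, which we call \emph{decomposable} if it is the union of $d$ \RST s.

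We use two distributions for the free heads. In the \emph{independent model} they are independent and uniform in $[n]$. In the \emph{simple model}, each vertex $v$ has a list of at most three forbidden heads, including $v$, and no vertex is on more than $2\log n$ lists. Independently for each $v$, the free slots at $v$ receive a uniformly random sequence of distinct permitted heads. For $d\le\log n$, this is the independent model conditioned on an event of probability at least
\begin{equation}\label{eq:simple}
\left(1-\frac{d+2}{n}\right)^{dn}=e^{-O(d^2)}.
\end{equation}

As in~\cite{BFP}, give the vacant slots a dummy colour, and let $\G$ be the bipartite multigraph in which each slot is an edge between its tail and its colour. By K\"onig's theorem, $\G$ has a proper $d$-edge-colouring. We call this a \emph{splitting} of the slots into \emph{classes} $1,\ldots,d$. Class $i$ is rainbow, has one slot at each vertex, and has one vacant slot, whose tail we denote by $r_i$. Its heads define a mapping $f_i:[n]\setminus\{r_i\}\to[n]$, and the class is an \RST\ exactly when $f_i$ has no cycle. A split template is \emph{proper} if no class contains a directed cycle of fixed edges.

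\subsection{Random Mappings}

The \emph{$f_i$-orbit} of $v$ is the sequence $v,f_i(v),f_i^2(v),\ldots$, continued until it repeats a vertex or reaches $r_i$.

\begin{lemma}\label{lem:maps}
Consider class $i$ of a proper split template in the independent model.
\begin{enumerate}[(a)]
\item The expected number of $s$-sets of cycles of $f_i$ is at most $(1+\log n)^s/s!$. With probability $1-O(n^{-2})$ there are at most $5\log n$ cycles.
\item Condition on the heads of any set of slots, and follow the orbit of a given vertex. With probability $1-n^{-\omega(1)}$, this reveals at most $\sqrt n\log n$ new heads. With probability $1-n^{-1/2+o(1)}$, no new head lies in a given set of size $n^{o(1)}$ or among the $\la$ vertices visited just before it.
\end{enumerate}
\end{lemma}
\begin{proof}
Start at a uniform vertex and follow fixed edges of class $i$ for as long as possible. Let $p_v$ be the probability of stopping at $v$. The probability that there is a cycle whose free slots have tails $v_1,\ldots,v_m$, in this cyclic order, is $p_{v_1}\cdots p_{v_m}$. These products sum to at most $\sum_{m\le n}1/m\le1+\log n$. Distinct cycles use disjoint slots, which gives the first assertion. If $X$ counts the cycles, then $\E2^X\le en$, and Markov's inequality gives the second.

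For (b), the orbit has ended once two new heads coincide. The first $\sqrt n\log n$ new heads are distinct with probability $e^{-\Omega(\log^2n)}$. A union bound over these heads completes the proof.
\end{proof}

\subsection{Correlation Inequalities}

For $g:\{\pm1\}^W\to\mathbb R$ and $A\subseteq W$, write $\hat g(A)=\E[g(z)\prod_{v\in A}z_v]$, where $z$ is uniform. Bonami's hypercontractive inequality (see~\cite[Chapter~9]{OD}) states that $\sum_A\theta^{|A|}\hat g(A)^2\le\|g\|_{1+\theta}^2$ for $0\le\theta\le1$. Vectors are multiplied coordinatewise.

\begin{lemma}\label{lem:mix}
Let $|W|=N\sim n$. Let $g,g':\{\pm1\}^W\to[0,H]$ have means at most $1$, and suppose that $\hat g(W)=0$. Let $z$ be uniform, and let $y$ be an independent uniformly random permutation of a vector in $\{\pm1\}^W$ with sum $\rho N$, where $|\rho|\le\delta/4$. Then
\[
\E[g(z)g'(zy)]=\E g\cdot\E g'+O(\delta\log^2n).
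\]
\end{lemma}
\begin{proof}
The left side is $\sum_A\mu_{|A|}\hat g(A)\hat g'(A)$, where $\mu_{|A|}=\E\prod_{v\in A}y_v$. We have $\mu_0=1$, $\mu_1=\rho$ and $|\mu_{N-s}|=|\mu_s|$. Multiplying the product by $\sum_vy_v$ gives
\[
\rho N\mu_s=(N-s)\mu_{s+1}+s\mu_{s-1}.
\]
By induction, $|\mu_s|\le\delta^s$ for $s\le s_0:=\delta^2N/4$. Parseval's identity for the density of $y$ gives
\[
\binom Ns\mu_s^2\le2^N\Big/\binom N{(1+\rho)N/2}\le(N+1)e^{\rho^2N}.
\]
For $s_0\le s\le N-s_0$ we have $\binom Ns\ge2^{s_0}$, so $\mu_s^2\le(N+1)e^{-\delta^2N/10}$. Since $\sum_A|\hat g(A)\hat g'(A)|\le H^2$, these levels contribute $o(\delta)$.

Put $\theta=1/\log H$, so that $\|g\|_{1+\theta},\|g'\|_{1+\theta}\le H^\theta=e$. By the Cauchy--Schwarz and Bonami inequalities,
\[
\sum_{A\ne\emptyset}\delta^{|A|}|\hat g(A)\hat g'(A)|\le e^2\delta/\theta.
\]
This bounds the levels $1\le s\le s_0$. The same estimate for $g(z)\prod_vz_v$ and $g'(z)\prod_vz_v$ bounds the levels $N-s_0\le s<N$. Level $N$ contributes nothing.
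\end{proof}

For large $k$ we must allow for the dependence between slots with a common tail.

\begin{lemma}\label{lem:dec}
Condition on the heads of some slots of $G_{k-out}$. If the events $\cB_1,\ldots,\cB_m$ are determined by pairwise disjoint sets of the remaining slots, then $\Pr(\bigcap_j\cB_j)\le\prod_j\Pr(\cB_j)^{1/2}$.
\end{lemma}
\begin{proof}
Suppose that non-negative functions $g_j$ of a uniformly random permutation depend on its restrictions to pairwise disjoint sets. Then $\E\prod_jg_j\le\prod_j(\E g_j^2)^{1/2}$. This is due to Barthe, Cordero-Erausquin, Ledoux and Maurey~\cite[Section~4.2.2]{BCLM}, extending an inequality of Carlen, Lieb and Loss. The remaining heads at each vertex are part of a uniformly random permutation of the vertices it can still choose. Apply the inequality at one vertex after another.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two or Three Rainbow Spanning Trees}\label{sec:few}
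%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the independent model throughout this section. An \emph{anchor} for class $i$ is a directed path of $\la$ free edges of that class ending at $r_i$. The expected number of anchors in a class is at most one. A class is \emph{anchored} if it has an anchor and no loop. Our aim is the following.

\begin{lemma}\label{lem:core}
For an acyclic split template of order $2$ or $3$, the probability that all classes are anchored but the graph is not decomposable is negligible.
\end{lemma}

\subsection{Removing Cycles}

Consider a proper split template of order $2$. Let $U$ be a set of size $O(L^2)$ containing its support, and let $W=[n]\setminus U$. To \emph{swap} at $v\in W$ is to exchange the heads of its two slots. The colours stay with the slots, so the classes remain rainbow but the coloured graph changes.

Let $\cR$ be the event that there is no loop, the two classes have vertex-disjoint anchors lying in $W$ apart from their roots, and at least $n/9$ vertices of $W$ have in-degree zero. Then
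\begin{equation}\label{eq:R}
\Pr(\text{both classes are anchored, but $\cR$ fails})\le n^{-1+o(1)}.
\end{equation}
Indeed, the $f_i$-orbit of a given vertex enters $r_i$ along a free edge within $\la$ steps with probability at most $\la/n$. So an anchor meets $U$ before its end with probability at most $2|U|\la/n$, and anchors of different classes meet in $W$ with probability at most $n(\la/n)^2$. The number of vertices of in-degree zero is concentrated around $e^{-2}n$ by the bounded differences inequality. Note that this argument only needs the last edge of each anchor to be free.

When $\cR$ holds, we run the following procedure. Every choice is uniform among the available options, and we abort if there are none. We write $j=3-i$.
\begin{enumerate}
\item Choose anchors $Y_1,Y_2$ as in $\cR$, and put $U^+=U\cup Y_1\cup Y_2$. Abort if some $f_i$ has more than $5\log n$ cycles or has a cycle meeting $U^+$. On each cycle $C$ of $f_i$, choose $\min\{\la,|C|\}$ vertices, called \emph{$i$-marks}. Call $C$ \emph{long} if $|C|\ge\la$, and \emph{short} otherwise.
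\item For each $i$, choose a largest component $A_i$ of $f_i$, and abort unless it contains a long cycle. Choose an $i$-mark $x_i$ on this cycle. On every other long cycle of $f_i$, choose an $i$-mark $v$ with $f_j(v)\in A_i$. On every short cycle of $f_i$, choose an $i$-mark $v$ such that the $f_i$-orbit of $f_j(v)$ ends in a long cycle.
\item A \emph{link} from an $i$-mark is a directed path of at most $\ell=\lceil\log_2n\rceil$ edges from that mark to $Y_i$, with its first edge in class $j$ and only its last vertex in $U^+$. For each $i$, choose a link $P_i$ from $x_i$.
\end{enumerate}
Let $Z_i$ consist of the $i$-marks chosen in Step~2 and the tails of the class $j$ edges of $P_i$. The procedure \emph{succeeds} if it does not abort and, for $i=1,2$,
\begin{enumerate}[(i)]
\item no $i$-mark lies on a cycle of $f_j$;
\item swapping at the vertices of $Z_i$ leaves class $i$ without cycles;
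\item $Z_1\cap Z_2=\emptyset$, and the $f_i$-orbit of every vertex of $f_j(Z_1\cup Z_2)$ avoids $Z_j$.
\end{enumerate}

In this case, swapping at $Z_1\cup Z_2$ turns both classes into trees. To see this, first swap at $Z_i$, so that every orbit in class $i$ reaches $r_i$. The new orbits of the vertices of $f_j(Z_1\cup Z_2)$ are made of pieces of their $f_i$-orbits, and so avoid $Z_j$. When we also swap at $Z_j$, any orbit meeting $Z_j$ is diverted into one of these, and so still reaches $r_i$.

\begin{lemma}\label{lem:repair}
The probability that $\cR$ holds but the procedure does not succeed is $n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
The expected number of pairs of anchors is at most one. So we may condition on the presence of a given pair $Y_1,Y_2$ and run the procedure with this pair. Regard their edges as fixed. The template remains proper, and every fixed edge has both ends in $U^+$. Each assertion below holds with probability $1-n^{-\Omega(1)}$.

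\medskip\noindent\textbf{Steps 1 and 2.}
A vertex $v$ can lie on a cycle of $f_i$ only if its orbit reveals a head in $U^+\cup\{v\}$, which has probability at most $n^{-1/2+o(1)}$ by Lemma~\ref{lem:maps}. Thus no cycle meets $U^+$, and (i) holds because $f_1$ and $f_2$ are independent. By the same lemma, each $f_i$ has at most $5\log n$ cycles, all of length at most $\sqrt n\log n$. By that lemma and Markov's inequality, all but $n^{3/4}$ of its orbits end in long cycles. Since $|A_i|\ge n/(5\log n+1)$, the component $A_i$ contains a long cycle.

Given $f_i$ and the $i$-marks, the values of $f_j$ at these marks are independent and uniform. A long cycle therefore has no suitable mark with probability $e^{-\Omega(\la/\log n)}$, and a short one with probability at most $n^{-1/4}$. Hence Step~2 can be completed.

For the rest of the proof we take a union bound over \emph{selections}. A selection consists of at most four distinct cycles, from either class, with one mark on each. By Lemma~\ref{lem:maps}(a), the expected number of selections is $(\log n)^{O(1)}$, so we may condition on a given one being present. The other free heads remain independent and uniform. By the above, we may assume that the selected cycles are not loops, that their union $K$ avoids $U^+$ and has size at most $n^{1/2+o(1)}$, and that each selected mark lies on only one of them.

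\medskip\noindent\textbf{Links exist.}
From a selected $i$-mark, follow its class $j$ slot and then search breadth-first along both classes. Discard heads that lie in $K\cup U^+$ or have already been found. With probability $1-n^{-2/5+o(1)}$, nothing is discarded in the first $\lfloor\frac1{10}\log_2n\rfloor$ levels. After that, while $O(n/\log n)$ vertices have been found, each head is discarded with conditional probability $O(1/\log n)$. By Chernoff's bound, each level is then at least $2-O(1/\log n)$ times as large as the previous one. So level $s$ has $\Omega(2^s)$ vertices until some level has $n/\log n$ vertices, and this happens before level $\ell$. The heads of the slots in that level all miss $Y_i$ with probability $e^{-\Omega(\la/\log n)}$. Thus every mark has a link.

\medskip\noindent\textbf{Links are disjoint.}
Suppose that the selection includes a $1$-mark $x_1$ and a $2$-mark $x_2$. A link from $x_1$ is determined by the sequence of classes of its edges, and there are at most $2^{\ell+1}=O(n)$ sequences. Follow one of them, revealing heads as needed. If it gives a link, then its last head is new and lies in $Y_1$, which has probability at most $(\la+1)/n$. If the link returns to $K$, then its first return is made by an earlier new head, which costs a further factor $\ell|K|/n$. So the expected number of links from $x_1$ is $O(\la)$, and the expected number that return to $K$ is at most $n^{-1/2+o(1)}$.

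Condition on the presence of a link $P_1$ that does not return to $K$. The same argument applies to links from $x_2$, with $K\cup P_1$ in place of $K$. At the cost of a factor $O(\la^2)$ in the union bound, we may therefore condition on disjoint links $P_1,P_2$ that meet $K$ only in their first vertices.

\medskip\noindent\textbf{Orbits.}
Let $B_j$ consist of the selected $j$-marks and the vertices of $P_j$ other than its last. No fixed or revealed edge of class $i$ enters $B_j$ from outside. Let $v$ be a selected mark, or a vertex at which $P_1$ uses class $2$ or $P_2$ uses class $1$. We claim that $f_j(v)$ is either unrevealed or outside $B_j$. If $v\in P_i$, then $f_j(v)$ is the next vertex of $P_i$. If $v$ is a selected $j$-mark, then $f_j(v)$ is another vertex of its cycle, and so is not in $B_j$. In the remaining cases $f_j(v)$ is unrevealed. Since $|B_j|=O(\log n)$, Lemma~\ref{lem:maps}(b) shows that the $f_i$-orbit of $f_j(v)$ avoids $B_j$ for all $O(\log n)$ choices of $v$.

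Now apply these conclusions to the selections formed by $x_1,x_2$ and at most two other marks chosen in Step~2. We obtain (iii), and we see that the links contain none of those other marks. After swapping at the chosen $i$-marks other than $x_i$, every orbit in class $i$ reaches $r_i$ or $x_i$. The remaining swaps in $Z_i$ put all of $P_i$ into class $i$, and then every orbit reaches $r_i$. This proves (ii).
\end{proof}

\subsection{Nearly Orthogonal Splittings}

Let $\cT$ be an acyclic split template of order $2$, and let $U_0$ be a set of size $O(L^2)$ containing its support. We \emph{plant} disjoint directed cycles $C_1,\ldots,C_\la$ of length $L$ as follows. Take a uniformly random sequence of $\la L$ distinct vertices outside $U_0$, and divide it into $\la$ blocks of length $L$. At each of these vertices choose a random slot, and fix its head to be the cyclically next vertex of the block. Call the resulting template $\cT^*$, and put
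\[
U=U_0\cup C_1\cup\cdots\cup C_\la,\qquad W=[n]\setminus U,\qquad N=|W|.
\]

We may \emph{reverse} a planted cycle. Each of its edges keeps its colour, changes direction, and moves into the chosen slot at its new tail. This changes $\G$, but not the undirected coloured graph. Any splitting of the new template has a \emph{sign vector} $z\in\{\pm1\}^W$, where $z_v=1$ if the slots at $v$ have the same classes as in $\cT$, and $z_v=-1$ otherwise.

\begin{lemma}\label{lem:plant}
\begin{enumerate}[(a)]
\item Averaged over the planting, the law of the heads in $\cT^*$ is within total variation distance $n^{-1/2+o(1)}$ of their law in $\cT$.
\item With probability $1-n^{-\omega(1)}$ over the planting, there are proper split templates $\cT_S$, indexed by $S\subseteq[\la]$, with the following properties. Each is obtained from $\cT^*$ by reversing some planted cycles and choosing a splitting in which class $i$ has root $r_i$. Their sign vectors satisfy $|\langle z_S,z_{S'}\rangle|\le\delta N/4$ whenever $S\ne S'$.
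\end{enumerate}
\end{lemma}
\begin{proof}
(a) The second moment of the density of the planted law is at most $\E n^X$, where $X$ counts the slots that are fixed, with the same head, in two independent plantings. Fix the first planting. Let $J$ be a set of edge positions in the second, forming $p$ maximal paths and $c$ whole cycles. If all these edges are common, then each path or cycle is determined by one of its vertices. So this has probability at most $(\la L)^{p+c}2^{-|J|}(n-O(L^2))^{-|J|-p}$. Multiplying by $n^{|J|}$ and summing over $J$ gives
\[
\E n^X\le(1+n^{-1+o(1)})\exp\left(\frac{(\la L)^2}{n}\sum_{s\ge1}2^{-s}+\la^2L2^{-L}\right)=1+n^{-1+o(1)}.
\]
The Cauchy--Schwarz inequality gives (a).

(b) Merge in pairs the colours that occur only once. A splitting for the merged colours is also one for the original colours. Now $\G$ is a union of even cycles, and a splitting is a choice of one of the two alternating patterns on each cycle. We may ignore the condition on the roots, since renaming the classes only negates the sign vector. We will show that each other requirement fails with probability $\exp(-\Omega(L^{1/4}))$, which allows a union bound over all $S,S'$.

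\medskip\noindent\textbf{Case 1}: every cycle of $\G$ has at most $n/\sqrt L$ vertices in $[n]$.
Reverse nothing, and take $2^\la$ independent uniform splittings. A planted cycle lies in one class with probability $2^{1-L}$. Given $z_S$, the inner product $\langle z_S,z_{S'}\rangle$ is a sum of independent random signs with coefficients whose squares sum to at most $n^2/\sqrt L$. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeff}
\Pr(|\langle z_S,z_{S'}\rangle|>\delta N/4)\le\exp(-\Omega(\delta^2\sqrt L))=\exp(-\Omega(L^{1/4})).
\end{equation}

\noindent\textbf{Case 2}: some cycle of $\G$ has more than $n/\sqrt L$ vertices in $[n]$.
Obtain $\cT_S$ by reversing $C_j$ for each $j\in S$ and taking a uniform splitting, independently for each $S$. To \emph{cut} $\G$ at $v\in[n]$ is to replace $v$ by two vertices of degree one. Every path produced by cutting has even length, so its end edges lie in different classes.

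We first show that $\cT_S$ is proper. Cut the original $\G$ at all planted vertices. With probability $1-e^{-\Omega(\sqrt L)}$, the large cycle is cut at least $2\sqrt L$ times. Take $\lfloor\sqrt L\rfloor$ of its paths, no two ending at the same vertex of $[n]$. Reveal in turn the planted cycle and the chosen slot at each of their ends. For a given $j$, each path has both end edges in $C_j$ with conditional probability at least $1/(5\la^2)$. So, with probability at least $1-\exp(-\Omega(\sqrt L/\la^2))$, some path does. This path survives all reversals, and hence $C_j$ meets both classes in every $\cT_S$.

Now let $S\ne S'$, say with $j\in S'\setminus S$. Condition on the planted cycles other than $C_j$. The graphs $\G$ of $\cT_S$ and $\cT_{S'\setminus\{j\}}$ do not depend on $C_j$, so we may also condition on the splitting of $\cT_S$. Reveal the vertex set of $C_j$, and cut the graph $\G$ of $\cT_{S'\setminus\{j\}}$ there. This leaves $L$ paths and some cycles, which we call \emph{pieces}. With probability at least $1-ne^{-\sqrt L/2}$, no piece has more than $n/\sqrt L$ vertices of $W$.

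Fix an alternating pattern on each of the $L$ paths. Half of their end edges are in each class. So if $u$ cut vertices have both slots in class $1$, then $u$ have both in class $2$, and $m=L-2u$ have one in each. Next reveal the chosen slots of $C_j$. Exactly $u+s$ cut vertices have their chosen slot in class $1$, where $s$ has distribution $\mathrm{Bin}(m,1/2)$. Also, exactly $u+s$ have their other slot in class $2$. The patterns fit together after reversal if and only if the cyclic order of $C_j$ maps the first of these sets onto the second. A uniform permutation of $L$ points is cyclic with probability $1/L$. Hence the patterns fit with probability at most
\[
L\sum_{s=0}^m2^{-m}\frac{\binom ms}{\binom L{u+s}}\le\frac{L(m+1)2^{-m}}{\binom{2u}u}\le(L+1)^32^{-L}.
\]
The uncut cycles receive independent uniform patterns. Thus the law of the splitting of $\cT_{S'}$ is at most $(L+1)^3$ times the law of independent uniform patterns on all pieces. Hoeffding's inequality again gives~\eqref{eq:hoeff}.
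\end{proof}

\subsection{Restoring the Colours}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $d$ be the order, and let $G$ be the undirected coloured graph formed by classes $1$ and $2$. If $d=2$, let $\psi(G)$ be the indicator that $G$ is not decomposable. If $d=3$, let $\psi(G)$ be the probability, over the heads of class $3$, that this class is anchored and its union with $G$ is not decomposable. We must bound the expectation of $\psi(G)$ on the event that classes $1$ and $2$ are anchored.

Apply Lemma~\ref{lem:plant} to these two classes, with $U_0$ the support of the whole template. No planted edge enters a root, so the proof of~\eqref{eq:R} applies to the original anchors. It therefore suffices to fix a planting satisfying Lemma~\ref{lem:plant}(b) and to show that $\E[\one_\cR\psi(G)]$ is negligible.

Let $h$ be the vector of free heads of $\cT^*$, with $h(v,i)$ the head in class $i$ at $v\in W$. Write $h^Z$ for the result of swapping at $Z\subseteq W$, and $zh$ for the result of swapping at $\{v:z_v=-1\}$. Define the graph $G_S(h)$ by giving the head $h(v,i)$ to the class $i$ slot of $\cT_S$ at each $v\in W$; free slots outside $W$ keep their heads from $h$. Then, as undirected coloured graphs,
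\begin{equation}\label{eq:same}
G=G_S(z_Sh)\qquad\text{for every }S.
\end{equation}
The event $\cR$ is the same set of vectors $h$ for $\cT^*$ and for each $\cT_S$.

For $h\in\cR$, run the procedure on $\cT_S$ and define a random set $Z$. If the procedure succeeds, take $Z=Z_1\cup Z_2$ when $d=2$, and $Z=Z_1$ when $d=3$. Otherwise take $Z=\emptyset$. In either case, with probability $1/2$, add a uniformly random vertex $w\in W\setminus(Y_1\cup Y_2)$ of in-degree zero. There are at least $n/10$ choices for $w$, none of them is already in $Z$, and swapping at $w$ creates no cycle. So $|Z|\le20\log n$, and $|Z|$ is equally likely to be even or odd. We claim that, for each $S$,
\begin{equation}\label{eq:cost}
\E[\one_\cR(h)\psi(G_S(h^Z))]\quad\text{is negligible.}
\end{equation}
We first deduce the lemma from this claim.

\medskip\noindent\textbf{The second moment.}
Let $p_S(h,Z)$ be the probability of obtaining $Z$ from $h$, with $p_S(h,Z)=0$ for $h\notin\cR$. Put
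\[
\varphi_S(h)=\sum_Zp_S(h^Z,Z),\qquad a(h)=\Pr_z(zh\in\cR),\qquad X(h)=2^{-\la}\sum_S\varphi_S(z_Sh).
\]
Thus $\varphi_S$ is the density of $h^Z$ on the event $\cR$, and $0\le\varphi_S\le(n+1)^{20\log n}\le H$. For fixed $h$, the function $g_S(z)=\varphi_S(zh)$ has mean $a(h)$. Also $\hat g_S(W)=0$, since the parity of $|Z|$ is uniform.

A permutation $\pi$ of $W$ acts on $h$ by relabelling both tails and heads. The procedure ignores colours and makes uniform choices, so $\varphi_S$ is invariant under this action. The law of $h$ and the function $a$ are invariant under both relabelling and swapping. Replace $h$ by $\pi(zh)$, with $\pi$ and $z$ uniform, and apply Lemma~\ref{lem:mix} for each $h$. For $S\ne S'$ this gives
\[
\E[\varphi_S(z_Sh)\varphi_{S'}(z_{S'}h)]=\E a^2+O(\delta\log^2n).
\]
Averaging over $z$ also gives $\E[aX]=\E a^2$. Hence
\[
\E(X-a)^2\le2^{-\la}H^2+O(\delta\log^2n),
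\]
which is negligible. By~\eqref{eq:same}, $\E[X\psi(G)]$ is the average over $S$ of the quantities in~\eqref{eq:cost}. So $\E[a\psi(G)]$ is negligible. Finally, $\Pr(\cR\cap\{a\le\varepsilon\})=\E[a\one_{a\le\varepsilon}]\le\varepsilon$ for every $\varepsilon>0$, and thus
\[
\E[\one_\cR\psi(G)]\le\varepsilon+\varepsilon^{-1}\E[a\psi(G)].
\]
Optimising $\varepsilon$ gives the required bound.

\medskip\noindent\textbf{Proof of~\eqref{eq:cost}.}
For $d=2$, both classes of $G_S(h^Z)$ are \RST s whenever the procedure succeeds. So~\eqref{eq:cost} follows from Lemma~\ref{lem:repair}, and Lemma~\ref{lem:core} is proved for order $2$.

Let $d=3$. When the procedure succeeds, class $1$ becomes an \RST. We will apply the result for order $2$ to classes $2$ and $3$. Let $f_1,f_2$ be the mappings of $\cT_S$ before the swaps. The $1$-marks and $x_1$ can be chosen knowing only $f_1$. The other choices in Step~2 for $i=1$ need, in addition, only the values of $f_2$ at the $1$-marks. We reveal this information and make these choices first.

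Let $Y^*$ be the set of vertices joined to $r_1$ by a directed path of at most $\la+\ell$ free edges of class $1$. Then $\E|Y^*|\le\la+\ell+1$. Call a directed path from $x_1$ a \emph{candidate} if it has at most $\ell$ edges, all with tails in $W$, starts in class $2$, and has its last class $2$ edge ending in $Y^*$. Every link from $x_1$ is a candidate. Given only $f_1$ and $x_1$, each sequence of classes gives a candidate with probability at most $|Y^*|/n$. So the expected number of candidates is $O(\la)$. Moreover, $w$ takes any given value with conditional probability at most $10/n$.

At the cost of a factor $O(\la)$ in a union bound, we may therefore condition on the presence of a given candidate, use it as $P_1$, and fix the value or absence of $w$. After the swaps, the heads of class $2$ are prescribed at the $1$-marks and at $Z$. All other free heads of classes $2$ and $3$ are still independent and uniform. These classes thus form a split template $\cT'$ of order $2$.

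Suppose that the procedure succeeds with these choices. Then $Y_2$ avoids the $1$-marks and $Z$, so class $2$ is anchored in $\cT'$. We check that $\cT'$ is acyclic. Its old fixed edges contain no directed cycle, because the original template is acyclic and $\cT_S$ is proper. They have both ends in $U$, while the new fixed edges have tails in $W$. So a directed cycle of fixed edges must consist of new edges, and it cannot contain $w$. If it avoids $Z_1$, it contradicts (i). If it meets $Z_1$, it contradicts (iii). The result for order $2$ now applies to $\cT'$ and gives~\eqref{eq:cost}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Packing Rainbow Spanning Trees}\label{sec:pack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put
\[
t=\lceil(\log\log n)^2\rceil,\qquad R=\lceil(\log n)^{1/3}\rceil,\qquad M=\lceil(3/2)^R\rceil.
\]
Consider a template of order $d\le2t$ in the simple model. A vertex is \emph{rich} if at least $M$ directed paths of $R$ free edges end at it.

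We use the usual branching process approximation. To \emph{query} a vertex is to reveal which free slots have it as their head. Suppose that at most $n^{1/10}$ vertices have been seen, and that we query a vertex $v$ for the first time. Different tails are still independent. Each unrevealed slot has head $v$ with probability $O(1/n)$, and this probability is $(1+O(n^{-9/10}))/n$ unless the tail has been seen or forbids $v$. Up to a total variation error of $n^{-4/5}$, the query therefore returns a Poisson$(d)$ number of independent uniform slots, whose tails are distinct, unseen and outside the support.

It follows that backward searches from distinct vertices can be coupled with independent Galton--Watson processes, with error $n^{-\Omega(1)}$, provided that these processes have expected total size $n^{o(1)}$. The offspring law is Poisson$(d)$, or Poisson$(1)$ if we follow only one class of a given splitting.

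Let $\xi_s$ be the size of generation $s$ in the Poisson$(d)$ process. For fixed $d\ge2$, the limit of $\xi_s/d^s$ is almost surely positive on survival, so
\begin{equation}\label{eq:gw}
\Pr(\xi_R=0)\to\eta_d\qquad\text{and}\qquad\Pr(\xi_R\ge M)\to1-\eta_d.
\end{equation}
For $d\ge4$, Chernoff's bound gives $\Pr(\xi_{s+1}<2\xi_s\mid\xi_s)\le e^{-d\xi_s/8}$, and hence
\begin{equation}\label{eq:gw2}
\Pr(\xi_R<M)\le\sum_{s\ge0}e^{-d2^s/8}=O(e^{-d/8}).
\end{equation}

\begin{lemma}\label{lem:rich}
Consider an acyclic template of order $2\le d\le2t$ in the simple model. The probability that all roots are rich but the graph is not decomposable is negligible. If $d\to\infty$, then the graph is decomposable with probability $1-e^{-\Omega(d)}$.
\end{lemma}
\begin{proof}
A \emph{system} consists of $d$ disjoint directed paths of $R$ free edges, one ending at each root, which otherwise avoid the support. Reversing a system moves each vacancy to the first vertex of its path. Fixing the reversed edges gives a new acyclic template for the same undirected coloured graph. For every possible system, choose in advance a splitting of this template and a partition of its classes into pairs and triples.

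In the independent model, the expected number of systems present is at most $d^{Rd}=L^{o(1)}$. Condition on one of them, and apply Lemma~\ref{lem:core} to each pair and triple. A union bound shows that, with all but negligible probability, the graph is decomposable if some present system has all its classes anchored. By~\eqref{eq:simple}, and since $e^{O(d^2)}=L^{o(1)}$, the same is true in the simple model.

Now search backwards from the roots to depth $R$. If the roots are rich and the coupling holds, we find $M$ systems whose $dM$ first vertices are distinct and have not been queried. From each of these vertices, search to depth $\la$ in the class of which it becomes the root. All these searches have expected total size $n^{o(1)}$. By the second moment method, a Poisson$(1)$ process reaches depth $\la$ with probability at least $1/(\la+1)$. There are no loops. So, apart from the coupling error, the probability that none of the $M$ systems has all its classes anchored is at most
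\[
\exp\left(-M(\la+1)^{-d}\right)=\exp\left(-e^{\Omega(R)}\right),
\]
which is negligible. The last assertion follows from~\eqref{eq:gw2}.
\end{proof}

We now prove the two theorems. Theorem~\ref{th1} for $q\ge n$ follows from Theorem~\ref{th2} by conditioning on the colouring. By passing to subsequences, we may assume that $k$ is fixed or lies in one of the two growing ranges below.

\subsection{Fixed $k$}

For Theorem~\ref{th2}, take a large constant $B$ and search backwards to depth $R$ from the vertices $1,\ldots,B$. W.h.p.\ the searches use no slot at these vertices. By~\eqref{eq:gw}, the limiting probability that at least $k$ of them are rich tends to one as $B\to\infty$. For each $k$-subset of $[B]$, vacating the first slot at each of its vertices gives a template. Applying Lemma~\ref{lem:rich} to these $\binom Bk$ templates proves Theorem~\ref{th2} for fixed $k$.

Now let $q=n-1$. W.h.p.\ the $k(k+1)$ slots with popular colours have distinct tails. Condition on such a colouring, and search backwards from these tails. By~\eqref{eq:gw}, with probability tending to $(1-\eta_k^{k+1})^k$, every popular colour has a slot with a rich tail. Vacating one slot of each popular colour gives a template. Applying Lemma~\ref{lem:rich} to all $(k+1)^k$ of these templates gives the lower bound on the probability of having $k$ trees.

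With probability tending to $1-(1-\eta_k^{k+1})^k$, there is instead a popular colour for which all $k+1$ searches die out. Let $A$ be the set of vertices found in one of these searches. Then $A\ne[n]$ and no edge is directed into $A$ from outside, so exactly $k|A|$ edges meet $A$. Every spanning tree has at least $|A|$ edges meeting $A$, as one sees by rooting it outside $A$. Hence $k$ edge-disjoint spanning trees must use every edge with its tail in $A$. They must therefore use all $k+1$ edges of the popular colour, and cannot all be rainbow. This gives the matching upper bound.

It remains to find $k-1$ trees. For $k=2$ this is the theorem of~\cite{BFP}, so let $k\ge3$. Vacate a random slot of each popular colour. Then $\G$ follows the $k$-regular bipartite configuration model. For any constant $B$, w.h.p.\ the ball of radius $2B+1$ about the dummy colour is a tree. Condition on such a $\G$ and take a splitting. For each $i<k$, follow the path from the dummy colour that alternates between classes $i$ and $k$, starting in class $i$. Let $r_i=v_{i,0},\ldots,v_{i,B}$ be its first $B+1$ vertices in $[n]$. These initial segments are disjoint apart from the dummy colour.

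For $1\le s\le B$, exchange classes $i$ and $k$ along the segment from $v_{i,0}$ to $v_{i,s}$, for every $i<k$, and discard class $k$. Class $i$ remains rainbow and now has one edge leaving every vertex except $v_{i,s}$. This gives $B$ templates of order $k-1\ge2$, which have disjoint sets of roots and agree outside a bounded set of vertices. W.h.p.\ the backward searches from their roots use no slot at this set. By~\eqref{eq:gw}, the limiting probability that one of the templates has only rich roots tends to one as $B\to\infty$. Lemma~\ref{lem:rich} completes the proof of Theorem~\ref{th1}(b).

\subsection{$1\ll k\le\log^{10}n$}

From now on the colouring is fixed, and is of one of two types.

\medskip\noindent\textbf{Type I}: every colour occurs at most $k$ times. By K\"onig's theorem, we can split all $kn$ slots into $k$ rainbow classes with one slot at each vertex. Then vacate the slot of class $i$ at vertex $i$.

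\medskip\noindent\textbf{Type II}: the colouring is one that arises in $G_{k,n-1}$. Any $s$ popular colours occupy $(k+1)s$ slots, and so occur at more than $s$ tails. By Hall's theorem, we can vacate one slot of each popular colour so that the roots are distinct. Then take any splitting.

\medskip
If $k\le2t$, Lemma~\ref{lem:rich} applies directly. Otherwise, divide the classes into $m$ \emph{groups}, each containing between $t$ and $2t$ classes. Each group is a template in the simple model. Call it \emph{bad} if it is not decomposable. By Lemma~\ref{lem:rich},
\begin{equation}\label{eq:bad}
\Pr(\text{a given group is bad})\le e^{-\Omega(t)}=(\log n)^{-\omega(1)}.
\end{equation}
For $k\le\log^{10}n$, w.h.p.\ no group is bad, and we are done.

\subsection{$\log^{10}n<k\le n-1$}

We form groups in the same way. Some may now be bad, and we will repair their classes with edges from other groups. Put $b=\lceil\log^4n\rceil$, and form $\lfloor m/b\rfloor$ disjoint \emph{batches} of $b$ groups.

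Let $F$ be any rainbow set of $n-1$ edges on $[n]$, with no loops and with colours from our colouring. In each class, use a fixed rule to \emph{label} the non-vacant slots bijectively with the colours of $F$, so that a slot whose colour occurs in $F$ is labelled by that colour. For Type~II, labels and colours coincide. A labelled slot $s$ in a group of order $d$ is \emph{available} for $F$ if the following holds.
\begin{itemize}
\item For Type~I, the edges of the group other than $s$ contain $d$ edge-disjoint \RST s. Here the edges of its vacated slots may be used.
\item For Type~II, the group is decomposable after $s$ is replaced by the edge of $F$ with the same colour.
\end{itemize}
Availability does not depend on the head of $s$.

In the next two lemmas we fix $F$ and a batch. We also condition on the mapping of one class outside the batch, and assume that this mapping has maximum in-degree at most $\log n$. Each group of the batch then follows the simple model, with lists of size at most two.

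\begin{lemma}\label{lem:avail}
Each labelled slot of the batch is available with probability $1-o(1)$.
\end{lemma}
\begin{proof}
For Type~I, restore the vacated slots of the group. Then vacate $s$ and $d-1$ other slots, all with distinct tails, and apply Lemma~\ref{lem:rich}.

For Type~II, let $u$ be the tail of $s$, and let $xy$ be the edge replacing it. If $u\in\{x,y\}$, fix this edge in slot $s$ and apply Lemma~\ref{lem:rich}. Otherwise, let $X$ count the directed paths in the group from $x$ to $u$ that avoid $y$ and have length $p=\lceil\log_dn\rceil+1$. Then $\E X=(1+o(1))d^p/n$, which lies between $d/2$ and $2d^2$. Condition on one such path $P$. Any other has a last edge outside $P$, followed by the final $c$ edges of $P$, for some $0\le c<p$. Given $c$, the head of that edge is prescribed. So the conditional expected number of other paths is at most
\[
(1+o(1))\sum_{c\ge0}d^{p-c}/n=(1+o(1))\E X.
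\]
By the second moment method, $X>0$ w.h.p.

Given such a path, reverse it, using slot $s$ at $u$, and put $xy$ in the slot released at $x$. Fixing these edges gives an acyclic template. Its free heads follow the simple model, with one more forbidden head at each tail of the path. By Lemma~\ref{lem:rich} and a union bound over paths, $s$ is unavailable with probability at most $o(1)+2d^2e^{-\Omega(d)}=o(1)$.
\end{proof}

The \emph{rank} of an edge set is the size of a largest forest in it.

\begin{lemma}\label{lem:rank}
With probability $1-e^{-\Omega(b)}$, the following holds for every set $I$ of $i\ge1$ labels. The available edges of the batch with labels in $I$ have rank at least $\min\{2i,n/4\}$. If $i\ge n/4$, they have rank at least $n-1-j/2$, where $j=n-1-i$.
\end{lemma}
\begin{proof}
Let $D$ be the number of classes in the batch, so that $bt\le D\le2bt$, and put $\gamma=1/100$. We first show that two properties hold with the required probability.
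\begin{enumerate}[(a)]
\item Each label is carried by at least $(1-\gamma)D$ available slots, and each vertex is the head of at least $(1-\gamma)D$ available slots.
\item If $X$ is a set of $x$ labels (or tails) and $Y$ is a set of $y$ vertices, then at most $D(xy/n+\gamma(x+y))$ slots have their label (or tail) in $X$ and their head in $Y$.
\end{enumerate}

A group of order $d$ contributes at least $(1-\gamma/2)d$ to a given count in (a) with probability $1-o(1)$. For a label, this follows from Lemma~\ref{lem:avail} and Markov's inequality. For a vertex $v$, the in-degree in the group is $(1+o(1))d$ w.h.p. A slot is unavailable and has head $v$ with probability $o(1/n)$, since its availability is determined by the other slots. So Markov's inequality applies again. By Lemma~\ref{lem:dec}, the probability that at least $\gamma b/4$ groups contribute too little is at most $2^b(o(1))^{\gamma b/8}\le e^{-b}$. Any smaller collection of groups contains at most $\gamma D/2$ classes. A union bound over labels and vertices gives (a).

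The count in (b) is stochastically dominated by $\mathrm{Bin}(Dx,\min\{1,y/(n-D-2)\})$. As $xy/n\le x+y$, Chernoff's bound gives failure probability $e^{-\Omega(D(x+y))}$. There are at most $2n^{x+y}$ choices of $X$ and $Y$, so (b) follows.

Let $E_I$ be the set of available edges with labels in $I$, and suppose that they have $y$ distinct heads. By (a) and (b), $(1-\gamma)i\le iy/n+\gamma(i+y)$. Hence $y\ge n/2$ or $y\ge4i$. There are no loops, so the rank is at least $y/2$. This proves the first bound.

For the second, let $Y$ be the union of the components of $([n],E_I)$ with at most $\alpha n$ vertices, and now put $y=|Y|$. An available edge with its head in $Y$ either lies inside one of these components or has its label outside $I$. Applying (b) to each component and to the $j$ omitted labels gives
\[
(1-\gamma)y\le(\alpha+2\gamma)y+jy/n+\gamma(j+y),
\]
that is, $(1-4\gamma-\alpha-j/n)y\le\gamma j$. If $j\le n/4$, take $\alpha=1/2$. Then $y\le j/20$, and there are at most $1+j/20$ components. If $n/4<j\le3n/4$, take $\alpha=1/8$. Then $y\le j/8$, and there are at most $8+j/8$ components. In both cases there are at most $1+j/2$ components, as required.
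\end{proof}

The next step is a layered form of the standard augmenting path argument for matroid intersection. Suppose that $F$ is disconnected, and that we have a supply of unused batches satisfying the conclusion of Lemma~\ref{lem:rank} for $F$. We will reduce the number of components of $F$ using $O(\log n)$ batches, taking at most one edge from each.

Let $F_0$ be a maximal forest in $F$, and let $J_0$ be its set of colours. At step $s=0,1,\ldots$, take a new batch, and let $E_s$ be its set of available edges with labels outside $J_s$. Stop if one of them joins two components of $F_0$. Otherwise, each of them closes a cycle with $F_0$. Obtain $J_{s+1}$ from $J_s$ by deleting the colours of the edges of $F_0$ on these cycles.

Put $i_s=n-1-|J_s|$. If we do not stop at step $s$, then the edges of $F_0$ with colours outside $J_{s+1}$ connect the ends of every edge of $E_s$. Since $|F_0|\le n-2$, we have
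\[
i_0\ge1\qquad\text{and}\qquad i_{s+1}\ge1+\operatorname{rank}(E_s).
\]
By Lemma~\ref{lem:rank}, $i_s$ at least doubles until it reaches $n/4$, and from then on $|J_{s+1}|\le|J_s|/2-1$. So we stop within $O(\log n)$ steps, with an edge $e_1$ joining two components.

We now trace backwards. If the colour of $e_a$ occurs in $F_0$, let $e'_a$ be the edge of $F_0$ with that colour. This colour was deleted at an earlier step than the one supplying $e_a$. Choose an edge $e_{a+1}$ of that step whose cycle contains $e'_a$. Eventually we reach an edge $e_p$ whose colour does not occur in $F_0$. The cycle of $e_{a+1}$ contains none of $e'_1,\ldots,e'_{a-1}$, since their colours were deleted later. We can therefore replace $e'_a$ by $e_{a+1}$ for $a=1,\ldots,p-1$ in turn, without changing the components. Adding $e_1$ then gives a rainbow forest with fewer components.

Update $F$ by letting each $e_a$ replace the edge of the same colour. If $F$ has no edge with the colour of $e_p$, which can happen only for Type~I, let $e_p$ replace an edge of $F\setminus F_0$. For Type~I, discard the replaced edges. For Type~II, give each replaced edge to the group that supplied its replacement. By the definition of availability, every group that supplied an edge now has its full number of edge-disjoint \RST s.

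It remains to check that there are enough batches. Each class follows the independent model conditioned on having no loop, an event of probability bounded away from zero. By Lemma~\ref{lem:maps}(a) and a union bound, w.h.p.\ every class has at most $5\log n+1$ components. Also, w.h.p.\ every class has maximum in-degree at most $\log n$. Turning a class into an \RST\ thus takes at most $5\log n$ augmentations, and changes $O(\log^2n)$ edges. Given the class, only $\exp(O(\log^3n))$ sets $F$ differ from it in so few edges. Since $b\ge\log^4n$, w.h.p.\ the conclusion of Lemma~\ref{lem:rank} holds simultaneously for every class, every such $F$, and every batch not containing that class.

By~\eqref{eq:bad} and Markov's inequality, w.h.p.\ at most $m/\log^{10}n$ groups are bad. Thus $(1-o(1))m/\log^4n$ batches contain no bad group. Repairing all classes of all bad groups takes only $O(mt/\log^8n)$ batches, so we never need to use a batch twice. At the end, every group of order $d$ yields $d$ \RST s, and all these trees are edge-disjoint. This completes the proofs of Theorems~\ref{th1} and~\ref{th2}.

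%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithms, Matchings and Hamilton Cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We close with two directions that our argument does not settle.
\begin{itemize}
\item The proof of Lemma~\ref{lem:core} examines $2^\la$ splittings. Can the trees in Theorem~\ref{th2} be found w.h.p.\ in polynomial time?
\item Bal, Frieze and Pra\l{}at~\cite{BFP} asked how many colours are needed for a rainbow perfect matching in $G_{2,q}$, and for a rainbow Hamilton cycle in $G_{3,q}$. Our method relies on a random mapping being within $O(\log n)$ edges of a spanning tree, so these questions appear to need a different starting point.
\end{itemize}

\end{document}
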